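\documentclass[reqno,12pt]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}

\begin{document}

\title[A cancellation proof of the $(-1)$--enumeration]
{\boldmath A cancellation proof of the $(-1)$--enumeration of
self--complementary plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05A19, 05B45}
\keywords{plane partitions, signed enumeration, domino tableaux,
nonintersecting lattice paths}

\begin{abstract}
We give a short combinatorial proof of Eisenk\"olbl's formulas for the
signed count of self--complementary plane partitions in a box, for all
parities of the sides. After an explicit cancellation, the remaining terms
have equal signs and correspond to centrally symmetric domino tableaux.
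Each of these splits into two plane partitions in boxes of half the size.
The proof uses no determinants, Pfaffians, Schur functions or product
formulas.
\end{abstract}
\maketitle

\section{Introduction}

A plane partition in the $a\times b\times c$--box is an order ideal $P$ of
$[a]\times[b]\times[c]$, where $[a]=\{1,\dots,a\}$. Its elements are
pictured as unit cubes. MacMahon \cite{MM} showed that there are
$$
B(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}
$$
such plane partitions.

Call the cubes $(i,j,k)$ and $(a+1-i,b+1-j,c+1-k)$ \emph{opposite}. The
\emph{complement} of $P$ consists of the cubes whose opposites are not in
$P$, and $P$ is \emph{self--complementary} if it equals its complement. Let
$SC(a,b,c)$ be the number of self--complementary plane partitions in the
box. It is $0$ if all sides are odd, and it is $1$ if a side has length
zero.

Kuperberg \cite{Ku} proposed counting these plane partitions with a sign
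that is reversed by each \emph{move}, that is, by each exchange of one cube
for its opposite. To fix this sign, name the sides so that
$b\equiv c\pmod 2$, and assume that they are not all odd. The
\emph{half--full} plane partition $P_0$ consists of the cubes with
$j\le b/2$ if $b$ is even, and of the cubes with $i\le a/2$ if $b$ is odd.
The \emph{weight} of $P$ is $(-1)^{n(P)}$, where $n(P)=|P\setminus P_0|$.
A move changes $n(P)$ by one. Taking another self--complementary plane
partition for $P_0$ would multiply all weights by the same sign.

The signed count will be expressed through the numbers $B$ and $SC$. The
following theorem turns the answer into a product formula, but it plays no
part in our proof.

\begin{theorem}[Stanley \cite{Stan}]\label{stanley}
The number $SC(a,b,c)$ equals
\begin{align*}
B\left(\tfrac a2,\tfrac b2,\tfrac c2\right)^2
 \quad&\text{if $a,b,c$ are even,}\\
B\left(\tfrac a2,\tfrac{b+1}2,\tfrac{c-1}2\right)
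B\left(\tfrac a2,\tfrac{b-1}2,\tfrac{c+1}2\right)
 \quad&\text{if $a$ is even and $b,c$ are odd,}\\
B\left(\tfrac{a+1}2,\tfrac b2,\tfrac c2\right)
B\left(\tfrac{a-1}2,\tfrac b2,\tfrac c2\right)
 \quad&\text{if $a$ is odd and $b,c$ are even.}
\end{align*}
\end{theorem}

Our aim is a direct proof of its signed counterpart.

\begin{theorem}[Eisenk\"olbl \cite{E1,E2}]\label{main}
The sum of $(-1)^{n(P)}$ over the self--complementary plane partitions $P$
in the $a\times b\times c$--box is, up to sign,
\begin{align*}
B\left(\tfrac a2,\tfrac b2,\tfrac c2\right)
 \quad&\text{if $a,b,c$ are even,}\\
SC\left(\tfrac a2,\tfrac{b+1}2,\tfrac{c-1}2\right)
SC\left(\tfrac a2,\tfrac{b-1}2,\tfrac{c+1}2\right)
 \quad&\text{if $a$ is even and $b,c$ are odd,}\\
SC\left(\tfrac{a+1}2,\tfrac b2,\tfrac c2\right)
SC\left(\tfrac{a-1}2,\tfrac b2,\tfrac c2\right)
 \quad&\text{if $a$ is odd and $b,c$ are even.}
\end{align*}
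\end{theorem}

\begin{remark}
For the above choice of $P_0$ the sign is always $+$. We check this after
the proof.
\end{remark}

The first case was proved in \cite{E1} by evaluating a Pfaffian. The other
two were proved in \cite{E2} by means of the minor summation formula,
Theorem~\ref{stanley}, and row and column operations that depend on the
sides modulo $4$. A shorter proof of these two cases is given in \cite{E3}.
It specializes a Schur function identity of Ishikawa, Okada, Tagawa and
Zeng \cite{IOTZ}, which is derived in \cite{E3} from the
Littlewood--Richardson rule. That proof does not cover three even sides.

The proof below starts from the definitions and produces the plane
partitions in the small boxes themselves. Two of its ingredients are known,
although we prove them in the form we need. The cancellation in Step~2 uses
the free entries of Bender and Knuth \cite{BK}. For tableaux without
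symmetry, it is well known that counting at $q=-1$ leads to domino
tableaux; compare \cite{CL,Stem} and, for boxed plane partitions,
\cite{HSS}. The bijection in Step~4 is the $2$--quotient map of Stanton and
White \cite{SW} (see also \cite{CL,vL}), drawn with paths. What we add is
that both constructions respect complementation when $b\equiv c\pmod 2$,
and that Kuperberg's weight is constant on what remains.

\medskip
{\noindent\bf Outline of the proof}

{\noindent\bf Step 1: From plane partitions to tableaux and paths.}

We recall the usual encodings of a plane partition by a rectangular tableau
and by nonintersecting paths.

{\noindent\bf Step 2: From tableaux to domino tableaux.}

We group the tableaux that agree when the entries $2r-1$ and $2r$ are
identified for every $r$. A group has total weight $\pm1$ if it defines a
domino tableau, and $0$ otherwise.

{\noindent\bf Step 3: The remaining terms have the same sign.}

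Only the dominoes across a middle line of the rectangle affect the sign. A
chessboard colouring controls their number.

{\noindent\bf Step 4: From domino tableaux to pairs of plane partitions.}

The vertices of the paths at even and at odd heights form two independent
families. Complementation either acts on each family or exchanges the two.
This gives $SC\cdot SC$ or $B$, respectively.

\section{Proof}

{\noindent\bf Step 1: From plane partitions to tableaux and paths.}

In this step the sides $a,b,c$ are arbitrary. Let $R$ be the rectangle of
cells $x=(i,j)$, with columns $i\in[a]$ numbered from the left and rows
$j\in[b]$ from the top. Its half--turn is
$x\mapsto\bar x=(a+1-i,b+1-j)$. Let $h(x)$ be the number of cubes of $P$
over $x$, and put
\begin{equation}\label{tab}
T(i,j)=j+c-h(i,j).
\end{equation}
This identifies the plane partitions in the box with the \emph{tableaux},
that is, the fillings of $R$ from $[b+c]$ that increase weakly along rows
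and strictly down columns. Self--complementarity means
$h(x)+h(\bar x)=c$, or equivalently
\begin{equation}\label{sym}
T(x)+T(\bar x)=b+c+1\qquad\text{for all }x\in R.
\end{equation}

Next, encode column $i$ by the path through the points $(t,y_i(t))$, where
$$
y_i(t)=a-i+\#\{j: T(i,j)\le t\},\qquad t=0,1,\dots,b+c.
$$
The rows of $T$ increase weakly if and only if $y_1(t)>\dots>y_a(t)$ for
all $t$. So plane partitions correspond to families of $a$ nonintersecting
paths with steps $(1,0)$ and $(1,1)$ that run
\begin{equation}\label{ends}
\text{from }(0,0),\dots,(0,a-1)\quad\text{to }(b+c,b),\dots,(b+c,a+b-1).
\end{equation}
Complementation replaces $T(x)$ by $b+c+1-T(\bar x)$, and hence $y_i(t)$ by
$a+b-1-y_{a+1-i}(b+c-t)$. On paths it is therefore the half--turn
$$
\rho(t,y)=(b+c-t,\;a+b-1-y),
$$
which exchanges the starting points with the end points.

\medskip
{\noindent\bf Step 2: From tableaux to domino tableaux.}

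From now on $b+c=2m$ and $ab$ is even, so that $x\ne\bar x$ for all cells
$x$. A \emph{labelling} is a filling $L$ of $R$ from $[m]$ that increases
weakly along rows and down columns and has no label more than twice in a
column. It is \emph{symmetric} if $L(x)+L(\bar x)=m+1$ for all $x$. Each
tableau $T$ has the labelling $L=\cl{T/2}$, which is symmetric if $T$
satisfies \eqref{sym}.

Two cells in one column with the same label form a \emph{vertical domino}.
The other cells are \emph{free}. A \emph{run} is a maximal string of
adjacent free cells in one row with the same label. If all runs have even
length, we cut them into \emph{horizontal dominoes} and call $L$ a
\emph{domino tableau} (see Figure~\ref{fig}, left).

The tableaux with a given labelling $L$ are exactly the following fillings.
\begin{itemize}
\item A vertical domino with label $r$ gets $2r-1$ above $2r$.
\item A run with label $r$ and length $\ell$ gets $s$ entries $2r-1$
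followed by $\ell-s$ entries $2r$, where $s\in\{0,\dots,\ell\}$ is chosen
independently for each run.
\end{itemize}
These conditions are clearly necessary. Conversely, such a filling could
fail to be a tableau only by having $2r$ in a cell $x$ and $2r-1$ in its
right neighbour $x'$. Since $L$ is monotone, if $x'$ is the top of a
vertical domino then so is $x$, and if $x$ is the bottom of one then so is
$x'$. The entries exclude both possibilities. Hence $x$ and $x'$ are free
and lie in one run, where the entries do not decrease, a contradiction.

Now let $L$ be symmetric, and impose \eqref{sym}. The half--turn permutes
the vertical dominoes, and their entries satisfy \eqref{sym} automatically.
It also permutes the runs. A run that is its own image has even length and
must have $s=\ell/2$. The other runs come in pairs, and the condition on a
pair is that its two values of $s$ add up to $\ell$. Select one run from
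each pair, and let $P_L$ be the self--complementary plane partition with
$s=0$ in all selected runs.

\begin{lemma}\label{cancel}
The sum in Theorem~\ref{main} equals $\sum_L(-1)^{n(P_L)}$, where $L$
ranges over the symmetric domino tableaux.
\end{lemma}

\begin{proof}
Raising $s$ by one in a selected run, and lowering it in the partner, is a
move. So the self--complementary plane partitions with a given symmetric
labelling $L$ have total weight
$$
(-1)^{n(P_L)}\prod_{\text{selected runs}}\ \sum_{s=0}^{\ell}(-1)^s .
$$
The product is $1$ if all runs have even length, and $0$ otherwise.
\end{proof}

{\noindent\bf Step 3: The remaining terms have the same sign.}

\begin{lemma}\label{sign}
The weight of $P_L$ is the same for all symmetric domino tableaux $L$.
\end{lemma}

\begin{proof}
Let $H$ be the lower half of $R$ if $b$ is even, and the right half if $b$
is odd. Then $n(P_L)=\sum_{x\in H}h(x)$. The dominoes of $L$ form a
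centrally symmetric tiling of $R$. Call a domino \emph{cut} if exactly one
of its cells is in $H$, and let $e$ be the number of cut dominoes.

By \eqref{tab} and the definition of $P_L$, the function $h$ is constant on
each domino, except that its two values may differ by one on a
\emph{central} domino $\{x,\bar x\}$. Thus a domino inside $H$ contributes
an even number to $n(P_L)$. Two cut dominoes exchanged by the half--turn
together contribute $c$. A central domino, if there is one, is cut and
contributes $\fl{c/2}$. Hence
$$
n(P_L)\equiv\fl{ec/2}\pmod 2,
$$
and it suffices to determine $ec$ modulo $4$.

Colour $H$ like a chessboard. If $b$ is odd, do this so that the middle
cell of the leftmost column of $H$ is black. Let $d$ be the number of black
cells of $H$ minus the number of white ones. If the cut dominoes cover $w$
white cells of $H$, then they cover $w+d$ black ones, so $e=2w+d$.

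We claim that $wc$ is even. If $c$ is odd, then $b$ is odd. The half--turn
then pairs a cut domino in row $j$ with one in row $b+1-j$, and their cells
in $H$ have the same colour. Only a domino in the middle row is unpaired,
and its cell is black. So $w$ is even, which proves the claim. Therefore
$ec\equiv dc\pmod 4$, and $P_L$ has weight $(-1)^{\fl{dc/2}}$ for every
$L$.
\end{proof}

{\noindent\bf Step 4: From domino tableaux to pairs of plane partitions.}

It remains to count the symmetric domino tableaux. A \emph{long family} is
a family of $a$ paths with steps $(2,0)$ and $(2,2)$ that join the starting
points in \eqref{ends} to the end points, in any order, and have no common
vertex. Vertices occur only at even $t$, so two paths may cross in the
middle of a step.

\begin{figure}
\begin{tikzpicture}[scale=.55]
\begin{scope}[yshift=1.5cm]
\draw[thick] (0,2) rectangle (2,3) (0,0) rectangle (1,2)
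 (1,0) rectangle (2,2) (2,1) rectangle (3,3)
 (3,1) rectangle (4,3) (2,0) rectangle (4,1);
\foreach \x/\y/\z in {0/2/1,1/2/1,2/2/2,3/2/2,0/1/2,1/1/2,2/1/2,3/1/2,%
0/0/2,1/0/2,2/0/3,3/0/3} \node at (\x+.5,\y+.5) {$\z$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw[thick] (0,3)--(2,4)--(4,6)--(6,6) (0,2)--(2,3)--(4,5)--(6,5)
 (0,1)--(2,1)--(4,3)--(6,4) (0,0)--(2,0)--(4,2)--(6,3);
\end{scope}
\begin{scope}[xshift=15cm]
\draw[thick] (0,2)--(2,4)--(4,6)--(6,6) (0,0)--(2,0)--(4,2)--(6,4);
\draw[thick,dashed] (0,3)--(2,3)--(4,5)--(6,5) (0,1)--(2,1)--(4,3)--(6,3);
\end{scope}
\foreach \z in {6.5,15}{
 \foreach \x/\y in {0/0,0/1,0/2,0/3,2/0,2/1,2/3,2/4,4/2,4/3,4/5,4/6,%
6/3,6/4,6/5,6/6} \fill (\z+\x,\y) circle (.13);}
\end{tikzpicture}
\caption{A symmetric domino tableau for $a=4$, $b=c=3$, its nonintersecting
paths, and its long family. The solid and dashed paths encode
self--complementary plane partitions in the boxes $2\times2\times1$ and
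$2\times1\times2$.}
\label{fig}
\end{figure}

\begin{lemma}\label{split}
Domino tableaux are in bijection with long families. The symmetric ones
correspond to the families invariant under $\rho$.
\end{lemma}

\begin{proof}
Encode column $i$ of a labelling by the path through the points
$$
\bigl(2r,\;a-i+\#\{j:L(i,j)\le r\}\bigr),\qquad r=0,1,\dots,m.
$$
As in Step~1, this identifies labellings with families of nonintersecting
paths between the points \eqref{ends}, now with steps $(2,0)$, $(2,1)$ and
$(2,2)$. Symmetry becomes invariance under $\rho$. Free cells become steps
$(2,1)$, and runs become maximal stacks of such steps at consecutive
heights. So we have a domino tableau exactly when the steps $(2,1)$ can be
grouped into adjacent pairs, and the grouping is then unique. Writing a
step as the change of height it makes, replace each pair
$$
\{\,y\to y+1,\ \ y+1\to y+2\,\}\qquad\text{by}\qquad
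\{\,y\to y+2,\ \ y+1\to y+1\,\}.
$$
The vertices stay the same, and the result is a long family (see
Figure~\ref{fig}).

Conversely, two steps without a common vertex can cross only if their rises
differ by $2$, and then they form a pair as on the right. Each step of a
long family lies in at most one such pair. Undoing the replacement at every
crossing thus gives nonintersecting paths whose steps $(2,1)$ come in
adjacent pairs. The two maps are inverse to each other and commute with
$\rho$.
\end{proof}

Along a path of a long family, the height has constant parity. Paths of
different parities can never share a vertex, and paths of the same parity
do not cross. A long family is therefore an arbitrary pair of
nonintersecting families, one at even heights and one at odd heights.

If $b$ is even, there are $\cl{a/2}$ even and $\fl{a/2}$ odd paths, and
each rises by $b$ in total. If $b$ is odd, there are $a/2$ paths of each
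kind. The even ones then rise by $b+1$ and the odd ones by $b-1$. Every
path has $m$ steps. Shrinking both families by the factor $2$ and applying
Step~1, we obtain an arbitrary pair of plane partitions in the boxes
\begin{align*}
\cl{\tfrac a2}\times\tfrac b2\times\tfrac c2
\quad&\text{and}\quad
\fl{\tfrac a2}\times\tfrac b2\times\tfrac c2
&&\text{if $b,c$ are even,}\\
\tfrac a2\times\tfrac{b+1}2\times\tfrac{c-1}2
\quad&\text{and}\quad
\tfrac a2\times\tfrac{b-1}2\times\tfrac{c+1}2
&&\text{if $b,c$ are odd.}
\end{align*}
Finally, recall that $\rho$ sends the height $y$ to $a+b-1-y$.

\smallskip
{\bf\boldmath Case $a+b$ even.}
Here $a,b,c$ are all even, and $\rho$ exchanges even and odd heights. In an
invariant long family, the even part is arbitrary and the odd part is its
image. So there are $B(\frac a2,\frac b2,\frac c2)$ invariant families.

\smallskip
{\bf\boldmath Case $a+b$ odd.}
Here $\rho$ preserves the parity of heights. On each of the two parts it is
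the half--turn that exchanges starting and end points, so by Step~1 it is
complementation in the small box. The invariant families thus correspond to
the pairs of self--complementary plane partitions in the two boxes above.

\smallskip
By Lemmas~\ref{cancel}, \ref{sign} and \ref{split}, the signed count is, up
to sign, the number of invariant long families. This proves
Theorem~\ref{main}. \qed

\begin{remark}
The common weight $(-1)^{\fl{dc/2}}$ in Lemma~\ref{sign} is $+1$ whenever a
symmetric domino tableau exists. This is clear if $d=0$. Otherwise both
sides of $H$ are odd and $d=\pm1$. Then $e$ is odd, so there is a central
domino. Its label is $(m+1)/2$, which forces $b+c\equiv2\pmod4$. If $b$ is
even, then $b/2$ is odd, and so $4$ divides $c$. If $b$ is odd, then
$c\equiv b\pmod 4$. Since the corners of $H$ have the majority colour, we
also have $d=(-1)^{(b-1)/2}\equiv b\pmod4$, and so $dc\equiv1\pmod4$. In
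both cases $\fl{dc/2}$ is even.
\end{remark}

\end{document}
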